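\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mcp}{\textsc{Maximum Coverage}}
\newcommand{\explore}{\textsc{Explore}}
\newcommand{\search}{\textsc{Search}}

\title{Faster Approximation Schemes and Polynomial Kernels\\
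for Low-Dimensional Coverage Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing $k$ sets with the heaviest union from a
set system of size $n$ and VC-dimension $d$. We give a deterministic
$(1-\eps)$-approximation algorithm with running time
$k^{kd}\,2^{O(kd/\eps)}\,n$. Badanidiyuru, Kleinberg and Lee obtained
$2^{\tilde O(k^2d/\eps^5)}\poly(n)$, and the best previous bound was
$2^{\tilde O(kd/\eps)}\poly(n)$. In the new bound no logarithm multiplies
$kd/\eps$, and the linear dependence of the exponent on $d/\eps$ is optimal
unless $\mathrm{FPT}=\mathrm{W[1]}$.

We also show how to discard, in polynomial time, all but $k^{O(d/\eps)}$ of
the sets while keeping a $(1-\eps)$-approximate solution, even under a
matroid constraint. This yields a polynomial-size approximate kernel for
every fixed $d$ and $\eps$. The exponent $O(d/\eps)$ is optimal unless
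$\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \mcp{} we are given a finite set $U$ with non-negative weights, a
collection $\cR$ of subsets of $U$, and an integer $k$. We seek $k$ members
of $\cR$ whose union is as heavy as possible. The greedy algorithm achieves
the ratio $1-1/\ee$~\cite{NWF}, and no polynomial-time algorithm achieves a
better constant unless $\mathrm{P}=\mathrm{NP}$~\cite{Feige}.

Badanidiyuru, Kleinberg and Lee~\cite{BKL} proved that this barrier
disappears when $k$ and the VC-dimension $d$ are small, as they often are in
geometry and information retrieval. Their algorithm finds a
$(1-\eps)$-approximation in time $2^{\tilde O(k^2d/\eps^5)}\poly(n)$, where
$\tilde O$ hides factors polylogarithmic in $k$, $d$ and $1/\eps$. They
asked for a faster one. Bhore, Chan and Manurangsi~\cite{BCM}, and Kundu,
Saha, Saurabh and Upasana~\cite{KSSU}, recently reached
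$2^{\tilde O(kd/\eps)}\poly(n)$. Two questions remain about the method
of~\cite{BKL}, even in its faster form.
\begin{enumerate}
\item[(1)] The method has at least $1/\eps$ phases. Each phase guesses how
all $k$ optimal sets meet a new sample, which takes roughly $kd\log(k/\eps)$
bits. Must this price be paid in every phase?
\item[(2)] The sets examined in a phase depend on the earlier guesses for all
$k$ optimal sets, so the bound on the total number of candidates is
exponential in $k$. Can one efficiently find $\poly(k)$ candidates that
include a near-optimal solution?
\end{enumerate}
We show that the price in (1) need only be paid once, and that the answer to
(2) is yes.

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:scheme}, is a
deterministic approximation scheme for the weighted problem with running time
\[
k^{kd}\cdot 2^{O(kd/\eps)}\cdot n .
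\]
The gain over~\cite{BCM,KSSU} is that the logarithmic factors multiplying
$kd/\eps$ in the exponent are replaced by one additive term $kd\log k$, which
does not depend on $\eps$. For $\eps\le1/\log k$ the time is
$2^{O(kd/\eps)}n$.

The algorithm rests on three ideas. First, it replaces the optimal sets one
at a time, and all $k$ searches share one growing region of explored
elements. Guesses are charged to newly explored weight that the current
solution covers, so no element is charged in two searches. Second, a greedy
procedure with prices finds a new region whose weight is polynomial in the
charge it earns, independently of $k$ and $\eps$. Third, guesses are refined
on a dyadic schedule, which keeps the accumulated error bounded at an
amortized cost of $O(d)$ bits per unit of charge.

In Section~\ref{sec:kernel} we run the same search with different parameters.
In $O(n^2)$ time it finds $k^{O(d/\eps)}$ sets that include a
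$(1-\eps)$-approximate solution. This gives a polynomial-size approximate
kernel. The selection also works when solutions must be independent in a
matroid of rank $k$, and so gives an approximation scheme for that problem.
To our knowledge, neither result was previously known for bounded
VC-dimension.

Section~\ref{sec:lb} contains three lower bounds. The number
$k^{O(d/\eps)}$ of retained sets is optimal, up to the constant in the
exponent, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The exponent of
the running time must be linear in $d/\eps$, whatever its dependence on $k$,
unless $\mathrm{FPT}=\mathrm{W[1]}$. Finally, the exponent cannot be
$(kd/\eps)^{1-\delta}$ under the Satisfiability Hypothesis, even when all
three parameters are large. We do not know whether the factor $k^{kd}$ is
necessary.

\subsection{Related work}

The closest work is~\cite{BKL,BCM,KSSU}. From~\cite{BKL} we take the
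principle that a greedy choice is either good or reveals a new part of the
optimum, and the plan of enumerating the executions of a non-deterministic
algorithm. Kundu et al.\ speed that algorithm up by guessing only traces that
input sets realize. Bhore et al.\ give a simpler algorithm that also guesses
traces on a sample. We use Haussler's packing lemma~\cite{Haussler} in place
of samples. Our dyadic schedule is the binary-counter decomposition of
Bentley and Saxe~\cite{BS}.

Approximate kernels, as formalized by Lokshtanov et al.~\cite{LPRS}, are
known for narrower classes. Following Marx's scheme for covering edges by
vertices~\cite{Marx08}, Skowron and Faliszewski~\cite{SF} treated systems in
which each element lies in few sets, and Sellier~\cite{Sellier} added matroid
constraints. For systems with $K_{d,d}$-free incidence graph, Jain et
al.~\cite{Jain} gave a scheme with running time $(kd/\eps)^{O(kd)}\poly(n)$,
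and Manurangsi~\cite{Man} gave a polynomial-size approximate kernel. Matroid
constraints were handled for that class in~\cite{Inamdar}, and for bounded
semi-ladder index in~\cite{KSSU}. Exchanging an optimal set for one of many
nearly disjoint alternatives is a recurring argument in this literature. Our
use of it is an approximate analogue of representative families~\cite{FLPS}.

Our lower bounds arrange partition systems like those of Feige~\cite{Feige}
along a tree. Kundu et al.~\cite{KSSU} earlier encoded label consistency in
constant VC-dimension, to prove hardness for \textsc{Partial Set Cover}. The
use of routing to obtain sparse constraint graphs is also standard; see, for
example,~\cite{Marx10}. Since the Exponential Time Hypothesis has been
refuted (see~\cite{MIT}), none of our lower bounds assumes it.

\section{Preliminaries}\label{sec:prelim}

The input lists $U$, the weights $w(e)\ge0$, and the members of $\cR$. Its
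size is $n=|U|+|\cR|+\sum_{R\in\cR}|R|$, and we assume $k\le|\cR|$ and
$0<\eps<1$. Running times count arithmetic operations. We write $\opt$ for
the optimal value, and logarithms are binary. We identify a set with its
indicator function and put $\ip{x}{y}=\sum_{e\in U}w(e)x(e)y(e)$.

A set $Y\subseteq U$ is \emph{shattered} if each of its subsets has the form
$Y\cap R$ with $R\in\cR$. The \emph{VC-dimension} is the largest size of a
shattered set. Throughout, $d\ge1$ is an upper bound on it, which our
algorithms need not know.

Haussler's packing lemma~\cite{Haussler} says the following. If $\mu$ is a
probability measure on $U$ and $0<\delta\le1$, then a subfamily of $\cR$
whose distinct members satisfy $\mu(R\triangle R')>\delta$ has at most
$\ee(d+1)(2\ee/\delta)^d\le(4\ee^2/\delta)^d$ members. Define the
\emph{diameter on $B$} of a family to be the maximum of
$w((R\triangle R')\cap B)$ over its members $R,R'$.

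\begin{lemma}\label{lem:partition}
Let $\cF\subseteq\cR$, let $B\subseteq U$ have weight at most $W$, and let
$0<\eta\le W$. We can partition $\cF$ into at most $(60W/\eta)^d$ classes of
diameter at most $\eta$ on $B$, in $O(n)$ time per class.
\end{lemma}
\begin{proof}
Repeatedly choose an unassigned set as a center, and form a class from all
unassigned sets within distance $\eta/2$ of it on $B$. The centers are at
pairwise distance greater than $\eta/2$. If there are at least two, then
$w(B)>\eta/2$. Apply the packing lemma to the normalized weight on $B$, with
$\delta=\eta/(2w(B))$, and use $8\ee^2<60$.
\end{proof}

\section{A faster fixed-parameter approximation scheme}\label{sec:scheme}

Suppose that $S$ belongs to a good solution and that $T$ is the union of the
other sets in that solution. Without knowing $S$ or $T$, we want to guess a
set $R$ for which $w(R\setminus T)$ is nearly $w(S\setminus T)$ or larger.
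Weights will be scaled so that a constant additive error is acceptable. The
procedures below have two positive integer parameters, $p$ and $\kappa$. The
approximation scheme uses $p=\Theta(1/\eps)$ and $\kappa=1$, while
Section~\ref{sec:kernel} uses $\kappa=k$.

\begin{definition}
A sequence of sets $Q_1,Q_2,\ldots$ defines \emph{loads}
$y_j=Q_1+\cdots+Q_j$ and \emph{prices} $x_j=\min\{y_j/p,\,1\}$. These are
functions on $U$, and $x_0=y_0=0$.
\end{definition}

If each set is cheap at the moment it is added, then little of the load ends
up on expensive elements.

\begin{lemma}\label{lem:load}
Suppose that $w(Q_j)\le rp$ and $\ip{x_{j-1}}{Q_j}\le3r$ for $j=1,\ldots,m$.
Then $\ip{x_m}{y_m}\le8rm$.
\end{lemma}
\begin{proof}
Since $x_j\le x_{j-1}+1/p$, we have $\ip{x_j}{Q_j}\le4r$. For
$1\le i\le y_m(e)$, concavity gives
$\min\{i/p,1\}\ge i\,x_m(e)/y_m(e)$. Therefore
\[
4rm\ \ge\ \sum_{j=1}^m\ip{x_j}{Q_j}
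\ =\ \sum_{e}w(e)\sum_{i=1}^{y_m(e)}\min\{i/p,1\}
\ \ge\ \tfrac12\ip{x_m}{y_m}.\qedhere
\]
\end{proof}

Call a pair $(\cF,H)$ \emph{admissible} if $\emptyset\ne\cF\subseteq\cR$,
$H\subseteq U$, and $w(R\setminus H)\le p$ for all $R\in\cF$. We think of $H$
as the explored region. Admissibility is preserved when $H$ grows or $\cF$
shrinks to a nonempty subfamily.

\begin{definition}
For an admissible pair, the procedure $\explore(\cF,H)$ performs steps
$j=1,\ldots,\kappa p$. In step $j$ it takes the first set $R_j\in\cF$ with
$\ip{x_{j-1}}{R_j}\le3$ and puts $Q_j=R_j\setminus H$. Repetitions are
allowed. If no such set exists, it stops early. The sets $R_j$ are its
\emph{candidates}. With $x$ denoting the final prices, its \emph{layers} are
\[
L(a)=\{e\in U: x(e)\ge a^{-2}\},\qquad a=1,2,\ldots
\]
\end{definition}

There is always at least one candidate, because $x_0=0$. For sets $S,T$,
define a measure $\nu=\nu_{S,T}$ on $U$ by
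\[
\nu(X)=w(X\cap S)+\frac1\kappa\,w(X\cap T).
\]

\begin{lemma}\label{lem:explore}
Each layer $L(a)$ is disjoint from $H$ and has weight at most
$\min\{8\kappa a^4,\ \kappa p^2\}$. Moreover, for every $S\in\cF$ and
$T\subseteq U$, either
\begin{enumerate}
\item[(i)] some candidate $R$ satisfies $w((R\cap T)\setminus H)\le11$, or
\item[(ii)] some integer $a\ge1$ satisfies $\nu(L(a))\ge a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\kappa p$ and let $y$ be the final loads. Every layer lies in
$\bigcup_jQ_j$, which avoids $H$ and weighs at most $mp$.
Lemma~\ref{lem:load} with $r=1$ gives $\ip xy\le8m$, whether or not the
procedure stopped early. Since $x\le y/p$,
\begin{equation}\label{eq:layer}
w(L(a))\le a^4\ip xx\le a^4\ip xy/p\le8\kappa a^4 .
\end{equation}

Suppose that (ii) fails. We have the pointwise inequality
\[
x\le\sum_{a\ge1}\bigl(a^{-2}-(a+1)^{-2}\bigr)\,L(a+1).
\]
Indeed, if $x(e)>0$ and $a_0\ge1$ is least with $e\in L(a_0+1)$, then the
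right side at $e$ equals $a_0^{-2}\ge x(e)$. Integrating against $\nu$ gives
\begin{equation}\label{eq:cheap}
\ip xS+\frac1\kappa\ip xT
\le\sum_{a\ge1}(a+1)\bigl(a^{-2}-(a+1)^{-2}\bigr)=1+\frac{\pi^2}6<3 .
\end{equation}
Prices never decrease, so $S$ was eligible throughout, and all $m$ steps were
performed. At each element, either $y\le p$ and $y/m=x/\kappa$, or $x=1$.
Hence $y/m\le x/\kappa+xy/m$, and
\begin{equation}\label{eq:average}
\frac1m\sum_{j=1}^m w(Q_j\cap T)=\frac{\ip yT}m
\le\frac{\ip xT}\kappa+\frac{\ip xy}m\le3+8 .
\end{equation}
This proves (i).
\end{proof}

In case (ii) we add the layer to $H$ and guess approximately how $S$ meets
it. Guessing to constant accuracy on each layer would let the errors
accumulate, and guessing to accuracy $1/t$ on each of $t$ layers would cost a
factor $\log t$. We therefore guess coarsely at first and revisit old layers
in batches. Let $\lambda(t)$ be the largest power of two dividing $t$, and let
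\[
I_t=\{t-\lambda(t)+1,\ldots,t\}.
\]

\begin{definition}
For an admissible pair, $\search(\cF,H)$ is the following non-deterministic
procedure. Partitions by diameter are computed with
Lemma~\ref{lem:partition}.
\begin{enumerate}
\item Partition $\cF$ into classes of diameter at most $1$ on $H$. Split each
class according to the value of $\lfloor w(R\setminus H)\rfloor$. Guess a
nonempty resulting class $\cF_0$, and put $H_0=H$.
\item For $t=1,2,\ldots$, run $\explore(\cF_{t-1},H_{t-1})$ and guess one of
two actions.
\begin{enumerate}
\item Stop, and output a guessed candidate $R$ and the region $H'=H_{t-1}$.
\item Guess an integer $a_t\ge1$. Put $L_t=L(a_t)$ and
$H_t=H_{t-1}\cup L_t$. Partition $\cF_{t-1}$ into classes of diameter at most
$1/\lambda(t)$ on $B_t=\bigcup_{s\in I_t}L_s$, and guess a class $\cF_t$.
\end{enumerate}
\end{enumerate}
The \emph{charge} of an execution is the sum of the integers $a_t$ it guesses.
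\end{definition}

\begin{lemma}\label{lem:search}
For every $S\in\cF$ and $T\subseteq U$, some execution of $\search(\cF,H)$
has charge at most $\nu(H'\setminus H)$ and outputs a set $R$ with
$w(R\setminus T)\ge w(S\setminus T)-15$.
\end{lemma}
\begin{proof}
Always guess the class containing $S$. If alternative (i) of
Lemma~\ref{lem:explore} holds, stop with the candidate it provides. Otherwise
take $a_t$ from alternative (ii). The layers $L_t$ are disjoint from each
other and from $H$, and $\nu(L_t)\ge a_t\ge1$. So the execution terminates,
with charge at most $\nu(H'\setminus H)$.

Suppose it adds $t$ layers. The set $\{1,\ldots,t\}$ is the disjoint union of
the intervals $I_t,I_{t-\lambda(t)},\ldots$, whose lengths are distinct
powers of two. Both $R$ and $S$ lie in every guessed class. Hence they differ
on $H'\setminus H$ by weight at most $1+\frac12+\frac14+\cdots=2$. Together
with (i), this gives
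\[
w((R\cap T)\setminus H)\le w((S\cap T)\setminus H)+2+11 .
\]
Step 1 ensures that
\[
w(R\setminus H)\ge w(S\setminus H)-1,\qquad
w((R\cap H)\setminus T)\ge w((S\cap H)\setminus T)-1 .
\]
Substitute these three bounds into
$w(R\setminus T)=w((R\cap H)\setminus T)+w(R\setminus H)-w((R\cap T)\setminus H)$,
and use the same identity for $S$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $W\ge\max\{1,w(H)\}$. The number of executions of $\search(\cF,H)$ with
charge $A$ is at most
\[
\kappa p\,(p+1)\,(60W)^d\,(2^{30}\kappa)^{dA}.
\]
\end{lemma}
\begin{proof}
There are at most $(p+1)(60W)^d$ choices in step 1 and at most $\kappa p$
choices of the final candidate. There are at most $2^A$ sequences $(a_t)$ of
positive integers with sum $A$. Fix one; it has at most $A$ terms. Put
$A_t=\sum_{s\in I_t}a_s$. Then $\lambda(t)\le A_t$, and
$w(B_t)\le8\kappa A_t^4$ by Lemma~\ref{lem:explore}. So there are at most
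$(480\kappa A_t^5)^d$ choices for $\cF_t$.

If $\lambda(t)=2^j$, then $A_t\ge2^j$, and so
\[
\log A_t=j+\log(A_t/2^j)\le(j+1)A_t/2^j .
\]
For fixed $j$, the intervals $I_t$ with $\lambda(t)=2^j$ are disjoint, so the
corresponding numbers $A_t$ sum to at most $A$. Thus
\[
\sum_t\log A_t\le A\sum_{j\ge0}\frac{j+1}{2^j}=4A .
\]
The classes $\cF_1,\cF_2,\ldots$ can therefore be chosen in at most
$(480\cdot2^{20}\kappa)^{dA}$ ways. Finally, $2\cdot480\cdot2^{20}<2^{30}$.
\end{proof}

We now run $k$ searches in succession. Any one of them may have charge of
order $kp$. Because they share the explored region, the same bound holds for
the sum of their charges.

\begin{theorem}\label{thm:main}
Weighted \mcp{} on set systems of VC-dimension at most $d$ has a
deterministic $(1-\eps)$-approximation algorithm with running time
$k^{kd}\,2^{O(kd/\eps)}\,n$.
\end{theorem}
\begin{proof}
Put $p=\lceil15/\eps\rceil$ and $\kappa=1$. Let $G$ be the union of the $k$
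sets chosen by the usual greedy algorithm. If $w(G)=0$, then $\opt=0$ and we
are done. Otherwise scale the weights so that $w(G)=kp$. For any $R\in\cR$,
each of the $k$ greedy gains is at least $w(R\setminus G)$. Hence
$w(R\setminus G)\le p$. So $(\cR,G)$ is admissible, and $kp\le\opt\le2kp$.

\emph{The non-deterministic algorithm.} Put $H^0=G$. For $i=1,\ldots,k$, run
$\search(\cR,H^{i-1})$, and call its output $(R_i,H^i)$. Return
$R_1,\ldots,R_k$.

\emph{A good execution.} Let $S_1,\ldots,S_k$ be optimal. In the $i$th search
follow the execution given by Lemma~\ref{lem:search} for $S_i$ and
\[
T_i=R_1\cup\cdots\cup R_{i-1}\cup S_{i+1}\cup\cdots\cup S_k .
\]
Then $w(T_i\cup R_i)\ge w(T_i\cup S_i)-15$. Write
$\mathbf R=\bigcup_iR_i$ and $\mathbf S=\bigcup_iS_i$. Since
$T_i\cup R_i=T_{i+1}\cup S_{i+1}$ for $i<k$, the inequalities telescope to
\[
w(\mathbf R)\ge\opt-15k\ge\opt-\eps kp\ge(1-\eps)\opt .
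\]
The regions $\Delta_i=H^i\setminus H^{i-1}$ are pairwise disjoint, so the
total charge is at most
\[
\sum_{i=1}^k\bigl(w(\Delta_i\cap S_i)+w(\Delta_i\cap T_i)\bigr)
\le w(\mathbf S)+w(\mathbf S\cup\mathbf R)\le3\,\opt\le6kp .
\]

\emph{Enumeration.} The deterministic algorithm tries all executions of total
charge at most $6kp$ and keeps the best answer. Such an execution adds at
most $6kp$ layers, each of weight at most $p^2$. Hence $w(H^i)\le7kp^3$ for
all $i$. The charges of the $k$ searches can be chosen in at most
$\binom{6kp+k}{k}\le2^{7kp}$ ways. By Lemma~\ref{lem:count}, the number of
executions is at most
\[
2^{7kp}\cdot\bigl(p(p+1)(420kp^3)^d\bigr)^k\cdot2^{180dkp}
=k^{kd}\,2^{O(kdp)} .
\]
Every partial execution can be completed without further charge, and the
tree of guesses has depth $O(kp)$. So a bound of the same form holds for its
number of nodes. Each node takes $O(pn)$ time, if the work of forming a class
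is assigned to a child that guesses it or a part of it.
\end{proof}

\section{Approximate kernels and matroid constraints}\label{sec:kernel}

In this section $\cR$ is the ground set of a matroid of rank $k\ge2$, given
by an independence oracle whose calls count as single operations. Solutions
must be independent, and $\opt$ is defined accordingly. The uniform matroid
gives ordinary \mcp{}. We delete all loops. A subfamily of $\cR$ is an
\emph{$\eps$-core} if it contains a basis whose union weighs at least
$(1-\eps)\opt$.

\begin{theorem}\label{thm:core}
An $\eps$-core with $k^{O(d/\eps)}$ sets can be computed deterministically in
time $\min\{O(n^2),\ k^{O(d/\eps)}n\}$. Consequently, a
$(1-\eps)$-approximation under the matroid constraint can be found in time
$k^{O(kd/\eps)}n$.
\end{theorem}

A \emph{$(1-\eps)$-approximate kernel} of size $s(k)$ consists of two
polynomial-time algorithms~\cite{LPRS}. The first maps an instance to one of
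at most $s(k)$ bits. The second lifts any $\alpha$-approximate solution of
the new instance to a $(1-\eps)\alpha$-approximate solution of the original.

\begin{corollary}\label{cor:kernel}
For fixed $d$ and $\eps$, weighted \mcp{} with a cardinality constraint has a
deterministic $(1-\eps)$-approximate kernel of size $k^{O(2^dd/\eps)}$. It
also has a randomized one of size $k^{O(d/\eps)}$, which succeeds with
probability at least $2/3$.
\end{corollary}

\subsection{Searching under a matroid constraint}

Take $\kappa=k$ and modify step $j$ of \explore{} as follows. Choose a
maximal independent subfamily $\cB_j$ of
$\{R\in\cF:\ip{x_{j-1}}R\le3\}$, and stop if it is empty. Make every member
of $\cB_j$ a candidate, and put $Q_j=(\bigcup\cB_j)\setminus H$. The rest of
\search{} is unchanged.

\begin{lemma}\label{lem:matroid}
For the modified procedure, the bound of Lemma~\ref{lem:count} holds with
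$k^2$ in place of $\kappa$. Moreover, if $\cI\subseteq\cR$ and
$S\notin\spn(\cI)$, then Lemma~\ref{lem:search} holds with the additional
conclusion $R\notin\spn(\cI)$.
\end{lemma}
\begin{proof}
There are at most $k^2p$ candidates in each call. Lemma~\ref{lem:load} now
applies with $r=k$, so \eqref{eq:layer} becomes $w(L(a))\le8k^2a^4$. These
are the only properties of \explore{} used in Lemma~\ref{lem:count}.

For the second claim, it suffices to show that when alternative (ii) of
Lemma~\ref{lem:explore} fails, alternative (i) holds for a candidate outside
$\spn(\cI)$. The proof of \eqref{eq:cheap} is unchanged, so $S$ is eligible
in all $m=\kappa p$ steps. Thus $S\in\spn(\cB_j)$ for each $j$, and some
$R_j\in\cB_j$ lies outside $\spn(\cI)$. Let $x'_j$ and $y'_j$ be the prices
and loads of the sequence $Q'_j=R_j\setminus H$. Since $x'_j\le x_j$, this
sequence satisfies the hypotheses of Lemma~\ref{lem:load} with $r=1$. Also
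$\ip{x'_m}T/\kappa<3$. Hence \eqref{eq:average} holds for the sets $Q'_j$,
and some $R_j$ satisfies (i).
\end{proof}

\subsection{Reducing the sets}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Build a basis $G_1,\ldots,G_k$ greedily, each time adding a set of largest
gain outside the span of the earlier ones. Let $G$ be its union and let
$g=w(G)$. We recall the exchange argument of~\cite{FNW}. Any basis can be
ordered as $S_1,\ldots,S_k$ with $S_i\notin\spn(G_1,\ldots,G_{i-1})$, by
choosing $S_k,S_{k-1},\ldots$ in turn. The $i$th greedy gain is then at least
$w(S_i\setminus G)$, so
\begin{equation}\label{eq:exchange}
\sum_{i=1}^kw(S_i\setminus G)\le g .
\end{equation}
In particular $g\le\opt\le2g$. If $g=0$, return the greedy basis.

Put $p=\lceil30/\eps\rceil$. For $s=1,\ldots,k$, let
$\cR_s=\{R\in\cR:w(R\setminus G)\le sg/k\}$, and measure weight in units of
$sg/(kp)$. In these units $(\cR_s,G)$ is admissible and $w(G)\le kp$.
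Enumerate the executions of the modified $\search(\cR_s,G)$ with charge at
most $3p$. Let $\cC$ be the family of all sets output, over all $s$. By
Lemma~\ref{lem:matroid},
\[
|\cC|\le k\,(3p+1)\cdot k^2p(p+1)(60kp)^d(2^{30}k^2)^{3dp}=k^{O(d/\eps)} .
\]
As in Theorem~\ref{thm:main}, the enumeration takes time $k^{O(d/\eps)}n$.

To see that $\cC$ is an $\eps$-core, take an optimal basis
$S_1,\ldots,S_k$. Let $s_i\ge1$ be least with $S_i\in\cR_{s_i}$. By
\eqref{eq:exchange}, these numbers exist and $\sum_is_i\le2k$. Suppose
inductively that $R_1,\ldots,R_{i-1},S_i,\ldots,S_k$ is a basis. Let $\cI$ be
this basis without $S_i$, and let $T=\bigcup\cI$. In the units for $s_i$, we
have $w(S_i\setminus G)\le p$ and $w(T)\le\opt\le2kp$. Thus
$\nu_{S_i,T}(U\setminus G)\le3p$, and the execution provided by
Lemma~\ref{lem:matroid} was enumerated. It outputs a set $R_i\in\cC$ outside
$\spn(\cI)$. Replacing $S_i$ by $R_i$ gives a basis and loses at most
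$15s_ig/(kp)$ in the original units. The total loss is at most
$30g/p\le\eps\,\opt$.

If the computation has not finished after $n^2$ operations, then
$|\cR|\le n\le k^{O(d/\eps)}$, and we return $\cR$ itself. The last assertion
follows by trying all $k$-element subfamilies of the core.
\end{proof}

\subsection{Reducing the elements}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Compute an $\eps$-core with $M=k^{O(d/\eps)}$ sets, and restrict the universe
to its union $V$. Note that $w(V)\le M\cdot\opt$.

For the randomized kernel, draw $O(kM^3/\eps^2)$ independent elements of $V$
in proportion to their weights, and divide the weight $w(V)$ equally among
the draws. Apply Hoeffding's inequality and a union bound over the at most
$M^k$ solutions. With probability at least $2/3$, every solution changes in
value by at most $\eps w(V)/M\le\eps\,\opt$.

For the deterministic kernel, merge elements that lie in the same sets. The
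dual system has VC-dimension less than $2^{d+1}$~\cite{Assouad}. By the
Sauer--Shelah lemma, the number $E$ of remaining elements is at most
$(M+1)^{2^{d+1}}$. Round their weights down to multiples of $\eps g/E$, where
$g$ is the greedy value. Every solution changes by at most $\eps\,\opt$, and
after scaling the weights are integers at most $2E/\eps$.

In both cases an $\alpha$-approximate solution of the new instance has
original value at least $(\alpha-4\eps)\opt$. Return the better of this
solution and the greedy one. Its ratio is at least
$\max\{\alpha-4\eps,1/2\}\ge(1-8\eps)\alpha$. Now replace $\eps$ by $\eps/8$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

All our lower bounds use one gadget. It checks that $\ell$ sets carry the
same string, and its VC-dimension does not depend on the length of that
string.

Let $\ell\ge2$ be a power of two and let $D,h\ge1$ be integers. Let $\Sigma$
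be the field with $\ell^D$ elements, and fix a nonzero $\F_\ell$-linear map
$\tau:\Sigma\to\F_\ell$. Let $X$ be the set of polynomials of degree at most
two over $\Sigma$. For $\sigma\in\Sigma$ and $i\in\F_\ell$, put
$X(\sigma,i)=\{\phi\in X:\tau(\phi(\sigma))=i\}$. The gadget has an element
$z_i$ of weight $1$ for each $i\in\F_\ell$. For each string $v$ over $\Sigma$
of length less than $h$, it also has a \emph{block} $\{v\}\times X$ of
elements, each of weight $\ell/|X|$. Its sets are
\[
P(i,u)=\{z_i\}\cup\bigcup_{j=1}^h\ \{u_1\cdots u_{j-1}\}\times X(u_j,i),
\qquad i\in\F_\ell,\ u\in\Sigma^h .
\]
Each has weight $h+1$. The \emph{loss} of a list of sets is the sum of their
weights minus the weight of their union.

\begin{lemma}\label{lem:gadget}
The gadget has the following properties.
\begin{enumerate}
\item[(i)] For each $u$, the $\ell$ sets $P(i,u)$ are pairwise disjoint.
\item[(ii)] In any list of $\ell$ sets $P(i,u)$ with loss $\Lambda$, at least
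$\ell-6\Lambda$ sets have the same string $u$.
\item[(iii)] Let $V_u$, for $u\in\Sigma^h$, be pairwise disjoint sets of new
elements. The family consisting of $\emptyset$ and all sets $P(i,u)\cup Q$,
with $Q\subseteq V_u$ and $|Q|\le3$, has VC-dimension at most $3D+1$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:lb}. The \emph{Satisfiability Hypothesis}
(SH) of Stearns and Hunt is equivalent to the statement that, for every
$\delta>0$, 3SAT with $N$ variables has no $O(2^{N^{1-\delta}})$-time
algorithm~\cite{MIT}.

\begin{theorem}\label{thm:lb}
The following hold for deterministic algorithms for unweighted \mcp{} on
systems of VC-dimension at most $d$.
\begin{enumerate}
\item[(a)] There is a constant $c>0$ with the following property. Fix
$d\ge4$ and $0<\eps\le c$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$,
no polynomial-time algorithm computes an $\eps$-core with $O(k^{cd/\eps})$
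sets, and there is no $(1-\eps)$-approximate kernel of size
$O(k^{cd/\eps})$.
\item[(b)] Let $f,\omega\ge1$ be computable functions, with $\omega$
nondecreasing and unbounded. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no
approximation scheme runs in time
$f(k)\,2^{f(k)\,d/(\eps\,\omega(z))}\,n^{O(1)}$ with $z=\min\{d,1/\eps\}$.
The same holds with $z=1/\eps$, even for $d=17$.
\item[(c)] Assume SH and let $0<\delta<1$. No approximation scheme runs in
time $2^{O((kd/\eps)^{1-\delta})}n^{O(1)}$. For any $\alpha_1>0$ and
$\alpha_2,\alpha_3\ge0$ with sum $1$, this holds already on a family of
inputs with $k=N^{\alpha_1+o(1)}$, $d=N^{\alpha_2+o(1)}$ and
$1/\eps=N^{\alpha_3+o(1)}$, as $N\to\infty$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:lb} gives the full proofs. In part (a), one gadget with
$\ell=k$ selects one of $k^{Dh}$ instances of an NP-hard gap problem. In
parts (b) and (c), gadgets with $\ell=2$ compare $Dh$-bit labels across the
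edges of a bounded-degree graph.

\section{Open Questions}

\begin{itemize}
\item Can the factor $k^{kd}$ be removed from Theorem~\ref{thm:main}? We do
not know whether time $2^{O(k)}\poly(n)$ is possible for all fixed $d$ and
$\eps$.
\item Can time $k^{O(kd)}2^{O(kd/\eps)}\poly(n)$ be achieved under a matroid
constraint?
\item Can the number of elements, like the number of sets, be reduced to
$k^{O(d/\eps)}$ in deterministic polynomial time?
\end{itemize}

\appendix
\section{Missing Proofs from Section~\ref{sec:lb}}\label{app:lb}

An element covered $Z\ge1$ times contributes $Z-1$ times its weight to the
loss. Loss is therefore additive over disjoint parts of the universe, and
removing sets from the list cannot increase it.

All weights below are integer multiples of $\ell/|X|=\ell^{1-3D}$. We make
the instances unweighted by replacing each element with the corresponding
number of copies, which does not increase the VC-dimension. Elements that lie
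in no set are omitted.

\subsection{The gadget}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
For each $\sigma$, the sets $X(\sigma,i)$ are $\ell$ parallel affine
hyperplanes that partition $X\cong\F_\ell^{3D}$. This proves (i).

For (ii), keep one set for each index $i$ that occurs in the list. Call the
resulting family $\mathcal G_0$. For $j=1,\ldots,h$, classify the members of
$\mathcal G_{j-1}$ by their symbol $u_j$, and let $\mathcal G_j$ be a largest
class. Put $g_j=|\mathcal G_j|$. The loss on the elements $z_i$ is
$\ell-g_0\ge(\ell^2-g_0^2)/(6\ell)$.

The members of $\mathcal G_{j-1}$ share a prefix $v$ of length $j-1$. Choose
$\phi\in X$ uniformly. The class with symbol $\sigma$ covers $(v,\phi)$ with
probability $\beta_\sigma$, equal to its size divided by $\ell$. These events
are $3$-wise independent, because the values $\phi(\sigma)$ are. Let $Z$
count the events that occur, and let $E_r$ be the $r$th elementary symmetric
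function of the numbers $\beta_\sigma$. For every integer $Z\ge0$,
\[
\max\{Z-1,0\}\ge(Z-1)\frac{Z(5-Z)}6=\binom Z2-\binom Z3 .
\]
The block has weight $\ell$, so the loss on it is at least $\ell(E_2-E_3)$.
We have $3E_3\le E_1E_2\le E_2$, and
\[
2E_2=\sum_\sigma\beta_\sigma(E_1-\beta_\sigma)
\ge\frac{g_{j-1}(g_{j-1}-g_j)}{\ell^2}
\ge\frac{g_{j-1}^2-g_j^2}{2\ell^2}.
\]
So the loss on this block is at least $(g_{j-1}^2-g_j^2)/(6\ell)$. Adding
these bounds gives $\Lambda\ge(\ell^2-g_h^2)/(6\ell)\ge(\ell-g_h)/6$. The
members of $\mathcal G_h$ have the same string, which proves (ii).

For (iii), assign level $0$ to the elements $z_i$, level $j$ to the blocks
with prefix length $j-1$, and level $h+1$ to the sets $V_u$. Let $Y$ be a
nonempty shattered set. It lies in some $P(i^*,u^*)\cup Q^*$. Choose $e\in Y$
of maximum level $j$. If $j=0$, then $|Y|=1$. Otherwise, every set
$P(i,u)\cup Q$ containing $e$ has $u_1\cdots u_{j-1}=u^*_1\cdots u^*_{j-1}$.
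It contains all elements of $Y$ below level $j$ if $i=i^*$, and none of them
if $i\ne i^*$. Since $Y$ is shattered, it has at most one such element.

Let $Y'$ be the part of $Y$ at level $j$. If $j=h+1$, then $|Y'|\le3$.
Otherwise $Y'$ lies in one block, on which every nonempty trace is an affine
hyperplane. If $|Y'|\ge2$, each point of $Y'$ is avoided by a hyperplane
containing the others. So $Y'$ is affinely independent. It also lies in a
hyperplane, whence $|Y'|\le3D$.
\end{proof}

\subsection{Kernel size}

We use two known results.
\begin{itemize}
\item For some $\gamma>0$, it is NP-hard to distinguish instances of
three-dimensional matching, with three parts of size $k$, that have a perfect
matching from those whose matchings have at most $(1-2\gamma)k$
triples~\cite{Petrank}.
\item Let $t(s)$ be polynomially bounded. Suppose that a polynomial-time
player holds $t(s)$ formulas of length at most $s$. Suppose that this player
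can decide whether one of them is satisfiable by interacting with an
unbounded player, who does not see the input, while sending only
$O(t(s)\log t(s))$ bits. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. This
is the Complementary Witness Lemma of~\cite{DvM}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Put $c=\gamma/372$, $D=\lfloor(d-1)/3\rfloor$ and
$h=\lfloor\gamma/(31\eps)\rfloor$. Then $D\ge d/6$ and
$h\ge\gamma/(62\eps)$, so $Dh\ge cd/\eps$. Also
$\eps(h+4)\le5\eps h<\gamma/6$.

Let $k=k(s)\ge2$ be a power of two, polynomial in $s$, that bounds the part
size produced by the matching reduction on formulas of length at most $s$.
Pad an instance of part size $k'$ to part size exactly $k$ by taking
$\lfloor k/k'\rfloor$ disjoint copies and adding isolated triples. The copies
fill at least half of each part. So an unsatisfiable formula gives an
instance whose matchings have at most $(1-\gamma)k$ triples.

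Take the gadget with $\ell=k$. Given $t=k^{Dh}$ formulas, index them by the
strings $u\in\Sigma^h$. Place the matching instance for $u$ on a new set
$V_u$ of unit-weight elements, and identify its first part with $\F_k$. For
each of its triples $Q$, with first coordinate $i$, create the set
$P(i,u)\cup Q$. This takes polynomial time. Every set has weight $h+4$, and
the VC-dimension is at most $3D+1\le d$.

If some formula is satisfiable, its perfect matching gives $k$ disjoint sets,
so $\opt=k(h+4)$. Suppose that none is. Consider $k$ sets with loss
$\Lambda_1$ on the gadget and loss $\Lambda_2$ elsewhere. At least
$k-6\Lambda_1$ of them have the same string $u$. Among their triples, discard
each one that meets an earlier one. At most $\Lambda_2$ are discarded, and a
matching remains. Hence $k-6\Lambda_1-\Lambda_2\le(1-\gamma)k$, which gives
\[
\opt\le k(h+4)-\gamma k/6<(1-\eps)k(h+4).
\]
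So any $(1-\eps)$-approximate solution distinguishes the two cases.

Given a kernel of size $O(k^{cd/\eps})=O(t)$, the first player sends the
reduced instance, receives an optimal solution, lifts it, and evaluates it.
Given an $\eps$-core with $O(t)$ sets, the first player sends $k$ and the
pair $(u,Q)$ for each set, using $O(t\log t)$ bits, and receives the best
solution in the core. Either protocol implies
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{proof}

\subsection{Running time}

A \emph{labeling instance} is a graph with $k$ nodes and maximum degree at
most four, with a nonempty list of \emph{options} at each node. An option
assigns a $Dh$-bit label to each incident edge. When one option is chosen at
each node, an edge is \emph{violated} if its endpoints label it differently.

\begin{lemma}\label{lem:label}
A labeling instance can be converted, in time polynomial in its size and
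$2^D$, into an instance of \mcp{} with budget $k$ and VC-dimension at most
$12D+5$, with the following properties. If some choice violates no edge, then
$\opt=k(4h+5)$. If every choice violates at least $b$ edges, then
$\opt\le k(4h+5)-b/6$.
\end{lemma}
\begin{proof}
Give each edge its own gadget with $\ell=2$. Identify its endpoints with the
two indices in $\F_2$, and identify labels with $\Sigma^h$. Give each node
$v$ a new element of weight $1+(4-\deg v)(h+1)$. An option at $v$ becomes the
set consisting of this element and, for each incident edge, the set $P(i,u)$,
where $i$ is the index of $v$ and $u$ is the label. All sets have weight
$4h+5$. A shattered set lies within one such set, so it meets at most four
gadgets and contains at most one node element. By
Lemma~\ref{lem:gadget}(iii), its size is at most $4(3D+1)+1$.

A choice with no violated edge gives $k$ disjoint sets. Conversely, consider
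$k$ sets with loss $\Lambda$, and suppose that $a$ nodes are not represented.
The loss on node elements is at least $a$. Keep one option at each
represented node, and choose arbitrarily at the others. By
Lemma~\ref{lem:gadget}(ii), each violated edge between represented nodes
contributes at least $1/6$ to the loss. At most $4a$ other edges are
violated. So the number of violated edges is at most
$6(\Lambda-a)+4a\le6\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
In \textsc{Grid Tiling}, each cell of a square grid has a nonempty list of
pairs from $\{1,\ldots,N\}^2$. One must choose a pair in each cell so that
vertical neighbors agree in the first coordinate and horizontal neighbors
agree in the second. This problem is W[1]-hard when parameterized by the
number $k$ of cells~\cite[Section~14.4.1]{Cygan}. It is a labeling instance
whenever $Dh\ge\log N$. By Lemma~\ref{lem:label}, it is decided by a
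$(1-\eps)$-approximation with $d=12D+5$ and $\eps=1/(7k(4h+5))$.

For the first claim take $D=h=\lceil\sqrt{\log N}\rceil$. For the second take
$D=1$ and $h=\lceil\log N\rceil$. In both cases $n=(kN)^{O(1)}$,
$d/\eps=O(k\log N)$ and $z\ge\sqrt{\log N}$. If
$\omega(\sqrt{\log N})\ge kf(k)$, the assumed scheme takes time
$f(k)(kN)^{O(1)}$. Otherwise $N$ is bounded by a computable function of $k$,
and we use exhaustive search. Thus \textsc{Grid Tiling} would be in FPT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(c)]
Under SH there are constants $\rho>0$ and $B$ for which the following problem
has no $2^{O(m^{1-\delta'})}$-time algorithm, for any $\delta'>0$. Given a
3CNF formula with $m$ clauses and at most $B$ occurrences of each variable,
distinguish whether it is satisfiable or every assignment violates at least
$\rho m$ clauses. This is \cite[Corollary~5.1]{MIT}, a consequence of Dinur's
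PCP theorem~\cite{Dinur}, followed by the linear-size reduction to bounded
occurrences of~\cite{PY}. We may take $B\ge4$ to be a power of two.

Let $N=2^r$ be the least power of two that is at least $3Bm$. Split $N$ input
positions and $N$ output positions into consecutive intervals of length $B$.
Give each variable its own input interval and each clause its own output
interval. For each occurrence, run a \emph{wire} from an unused position of
its variable to an unused position of its clause. Add dummy wires to obtain a
permutation of $\{0,1\}^r$. By Bene\v{s}'s theorem~\cite{Benes}, this
permutation is a composition of $2r-1$ permutations, each of which alters
only one fixed coordinate. Thus the wires pass through $2r$ columns of $N$
positions, with one wire at each position.

Choose powers of two $D=\Theta(N^{\alpha_2})$ and $h=\Theta(N^{\alpha_3})$,
both at least $B$, and put $q=Dh$. Since $\alpha_1>0$, we have $q\le N$ for
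large $N$. Cut each column into consecutive intervals of length $q$. These
$k=2rN/q$ intervals are the nodes of a labeling instance. Join nodes in
adjacent columns if they share a wire. Each stage alters one coordinate, so a
node has at most two neighbors in each adjacent column.

An option at a node assigns bits to its $q$ wires. In the first column, wires
of the same variable must receive equal bits. In the last column, the bits
must satisfy every clause located at the node. The label on an edge lists the
bits of the shared wires in a fixed order, padded to length $q$.

A satisfying assignment gives a choice with no violated edge. Conversely, if
a choice violates $b$ edges, then at most $bq$ wires change value along their
route. The assignment read from the first column then violates at most $bq$
clauses. So in the negative case $b\ge\rho m/q=\Omega(k/r)$.

By Lemma~\ref{lem:label}, the two cases are distinguished by a
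$(1-\eps)$-approximation with $d=12D+5$ and some $\eps=\Theta(1/(hr))$. The
parameters $k$, $d$ and $1/\eps$ have the stated orders of growth. Moreover
$kd/\eps=O(N\log^2N)$ and $n\le N^{O(1)}2^{O(q)}$, where
$q=O(N^{1-\alpha_1})$. Since $N=O(m)$, the assumed scheme would run in time
$2^{O(m^{1-\delta'})}$ with $\delta'=\frac12\min\{\delta,\alpha_1\}$,
contradicting SH.
\end{proof}

\end{document}
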